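\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bun}{\mathcal{B}un_X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hofib}{hofib}

\begin{document}

\title[A short proof of the Dadarlat--Pennig theorem]{A short proof of the Dixmier--Douady classification for strongly self-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a strongly self-absorbing $C^*$-algebra. Dadarlat and Pennig proved that the locally trivial fields with fiber $A\otimes\K$ form a group under the tensor product, and that this is the first group of a connective cohomology theory. We give a short proof based on two observations. An iterated Whitehead homotopy shows directly that $\pi_0(U(A))$ is abelian, so Jiang--Su stability is not needed. And $B\Aut(A\otimes\K)$ can be delooped using isomorphisms alone, because a disjointly added tensor unit disappears under group completion.
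\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Locally trivial fields of $C^*$-algebras with fiber $D$ are classified by homotopy classes of maps into $B\Aut(D)$. This description becomes effective when $B\Aut(D)$ represents a cohomology theory. The model is the theorem of Dixmier and Douady \cite{DD} for the compact operators $\K$, which identifies the fields over $X$ with $\check H^3(X,\Z)$ and their tensor product with addition.

Dadarlat and Pennig extended this theorem to the stabilizations of the strongly self-absorbing $C^*$-algebras of Toms and Winter \cite{TW}. Examples of such algebras are $\C$, the UHF-algebras of infinite type, the Cuntz algebras $\mathcal O_2$ and $\mathcal O_\infty$, and the Jiang--Su algebra $\ZZ$. Write $\Bun(D)$ for the set of isomorphism classes of locally trivial fields over $X$ with fiber $D$. We give a new proof of their main result.

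\begin{theoremA}[Dadarlat--Pennig]
For every strongly self-absorbing $C^*$-algebra $A$, the space $B\Aut(A\otimes\K)$ is homotopy equivalent to the first space of a connective $\Omega$-spectrum. Let $E_A^*$ be the associated cohomology theory. For every compact metrizable space $X$ the following hold.
\begin{itemize}
\item[(a)] The tensor product makes $\Bun(A\otimes\K)$ an abelian group.
\item[(b)] There are group isomorphisms $E^1_A(X)\cong\Bun(A\otimes\K)$ and $E^0_A(X)\cong[X,\Aut(A\otimes\K)]$.
\item[(c)] If $A\neq\C$, then $E_A^0(X)$ is isomorphic to the group $K_0(C(X)\otimes A)^\times_+$ of positive units of the ring $K_0(C(X)\otimes A)$.
\end{itemize}
\end{theoremA}

This is \cite[Thm.~A]{DP}, together with the description of $E_A^0$ that accompanies it in \cite[Thm.~3.8]{DP}. The criterion for local triviality in \cite[Thm.~B]{DP} is a separate result, which we do not treat.

The original proof has three stages. The first is a homotopy from $a\mapsto a\otimes1$ through isomorphisms $A\to A\otimes A$. It is quoted from Dadarlat and Winter \cite{DW}, whose hypothesis is verified by combining Winter's $\ZZ$-stability theorem \cite{W} with the $K_1$-injectivity of $\ZZ$-stable algebras. The second stage shows that $\Aut(A\otimes\K)$ is well-pointed, has the homotopy type of a CW-complex, and is equivalent to a monoid of endomorphisms. This takes fibrations over spaces of projections, cancellation, and an intertwining argument. The third stage compares $\Aut(A\otimes\K)$, through three auxiliary categories, with a permutative category of $KK$-invertible homomorphisms.

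A second construction of the spectrum, given in \cite{DP2}, uses commutative $\mathcal I$-monoids. It isolates the role of the maps $\alpha\mapsto\alpha\otimes\id$, but it takes the homotopy, well-pointedness and the CW type from \cite{DP}. For recent developments of that method see \cite{Kam,PT}. Strongly self-absorbing algebras have also been treated as idempotent objects of an $\infty$-category \cite{Mah}, \cite[Sec.~5]{BLP}. There, too, one needs to know that $a\mapsto a\otimes1$ is a homotopy equivalence.

Our construction of the spectrum, and with it the proof of (a) and (b), consists of the following steps.
\begin{itemize}
\item Any two unitaries of $A$ can be deformed, in a tensor power of $A$, until they have orthogonal supports. So $\pi_0(U(A))$ is abelian (Proposition~\ref{prop:abelian}). This replaces $\ZZ$-stability and $K_1$-injectivity.
\item It follows that the tensor product on $\Aut(A\otimes\K)$ is homotopic to composition (Theorem~\ref{thm:mu}).
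\item This homotopy alone identifies $B\Aut(A\otimes\K)$ with the group completion of the groupoid whose two objects are $\C$ and $A\otimes\K$ (Theorem~\ref{thm:deloop}). This replaces the second and third stages.
\end{itemize}
About $A$ we quote only the three basic facts in Theorem~\ref{thm:TW}. No $K$-theory is used until Section~\ref{sec:zero}, where we prove (c). There we compute $E_A^0(X)$ in terms of projections by an Eilenberg swindle, and $\ZZ$-stability serves only to translate the answer into $K$-theory.

The first and third steps appear to be new, although their ingredients are not. The first combines the Whitehead homotopy, in the form used by Jiang \cite[Sec.~2]{J}, with a comparison argument of Dadarlat--R{\o}rdam \cite{DR} and Winter \cite[Lemma~1.3]{W}. The third adapts the path space arguments of Segal \cite{S} and McDuff--Segal \cite{MS}. It is an instance of the principle that units up to homotopy can be made coherent, see \cite[Sec.~5.4]{L}. The arguments of the second step are due to \cite{DW} and \cite{DP}. We include them in full.

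\section{The tensor product on $\Aut(A\otimes\K)$}

Spaces of $*$-homomorphisms carry the point-norm topology, and tensor products are minimal. We write $U_0(C)$ for the identity component of the unitary group $U(C)$ of a unital $C^*$-algebra $C$.

\subsection{Basic facts on strong self-absorption}
A separable unital $C^*$-algebra $A$ is \emph{strongly self-absorbing} if $a\mapsto a\otimes1$ is approximately unitarily equivalent to an isomorphism $A\to A\otimes A$. We fix such an algebra, allowing $A=\C$.

\begin{theorem}[{\cite[1.5, 1.6, 1.11, 1.12]{TW}}]\label{thm:TW}
The following hold.
\begin{itemize}
\item[(a)] $A$ is simple and nuclear.
\item[(b)] $A\cong A^{\otimes k}\cong A^{\otimes\infty}$ for all $k\geq1$.
\item[(c)] Any two unital endomorphisms of $A$ are approximately unitarily equivalent.
\end{itemize}
\end{theorem}

By (b), statement (c) also applies to unital homomorphisms between tensor powers of $A$.

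\subsection{Commutativity of $\pi_0(U(A))$}
We say that a unitary $u$ \emph{fixes} an element $c$ if $uc=c$. If $c$ is self-adjoint, this implies $cu=c$ as well.

\begin{lemma}\label{lem:whitehead}
Let $C_1$ and $C_2$ be unital $C^*$-algebras. Let $x,c\in C_2$ satisfy $\|x\|\leq1$, $x^2=0$ and $x^*xc=c$. For every $u\in U(C_1)$, the unitary $u\otimes1$ is homotopic in $U(C_1\otimes C_2)$ to a unitary $u'$ that fixes $1\otimes c$, and that fixes $b\otimes1$ whenever $u$ fixes $b$.
\end{lemma}

\begin{proof}
Let $L=\{f\in C([0,1],M_2): f(0)\in\C1\}$. The polar decomposition of $x$ in $C_2^{**}$ provides matrix units commuting with $|x|+|x^*|$. Hence there is a unital homomorphism $\rho\colon L\to C_2$ with $\rho(te_{21})=x$. Choose a path of projections $q_t\in M_2$ from $q_0=e_{11}$ to $q_1=e_{22}$ and put
\[
W(t)=\bigl(1+(u-1)\otimes q_t\bigr)\bigl(1+(u-1)\otimes e_{22}\bigr).
\]
Since $W(0)=u\otimes1$, this is a unitary in $C_1\otimes L$. The functions $t\mapsto W(st)$, $s\in[0,1]$, join it to $u\otimes1$. Set $u'=(\id\otimes\rho)(W)$.

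If $u$ fixes $b$, then $W$ and $u'$ fix $b\otimes1$. Moreover $W(1)$ fixes $1\otimes e_{11}$, so $(W(t)-1)(1\otimes t^{2n}e_{11})\to0$ uniformly in $t$ as $n\to\infty$. Therefore
\[
(u'-1)(1\otimes c)=\lim_n\,(u'-1)\bigl(1\otimes(x^*x)^n\bigr)(1\otimes c)=0.\qedhere
\]
\end{proof}

For positive elements, $a\precsim b$ means that $a$ is a limit of elements $r^*br$. In that case $(a-\varepsilon)_+$ is exactly of the form $r^*br$ for every $\varepsilon>0$ \cite[Lemma~2.2]{KR}.

\begin{proposition}\label{prop:abelian}
The group $\pi_0(U(A))$ is abelian.
\end{proposition}

\begin{proof}
We may assume $A\neq\C$. Then $A$ has nonzero orthogonal positive elements $a_1,a_2$, and $a_1Aa_2\neq0$ by simplicity. So there is $z\in A$ of norm one with $z^2=0$. Put $s=z^*z$ and $x=z\,\phi(s)$, where $\phi(t)=\min(2,t^{-1/2})$. Then $x^2=0$ and $x^*x=\min(4s,1)$. Let $f$ and $g$ be continuous $[0,1]$-valued functions of $s$, where $f$ is $1$ on $[0,\frac14]$ and $0$ on $[\frac12,1]$, and $g$ is $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$. With $h=(s-\frac34)_+$ we have
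\[
x^*x(1-f)=1-f,\qquad gf=f,\qquad gh=0,\qquad h\neq0.
\]

By simplicity, $1=\sum_{i=1}^k r_i^*hr_i$ for some $k$ and some $r_i\in A$. As in \cite[Lemma~1.3]{W}, let $b_i\in A^{\otimes k}$ be obtained from $g^{\otimes k}$ by replacing the $i$th factor by $h$. The $b_i$ are orthogonal to each other and to $g^{\otimes k}$, and they are approximately unitarily equivalent by Theorem~\ref{thm:TW}(c). Hence
\[
g^{\otimes k}\leq1\otimes g^{\otimes(k-1)}\precsim b_1^{\oplus k}\precsim b_1\oplus\dots\oplus b_k\precsim b_1+\dots+b_k=:b.
\]
Write $(2g^{\otimes k}-1)_+=r^*br$ and put $y=b^{1/2}r$. Then $y$ is a contraction with $y^*yf^{\otimes k}=f^{\otimes k}$, and $y^2=0$ because $y^*y$ is orthogonal to $b$.

Now let $u,v\in U(A)$. Let $f_i\in A\otimes A^{\otimes k}$ be the copy of $f$ in the $i$th of the last $k$ factors, and let $a=f_1\cdots f_k=1\otimes f^{\otimes k}$. Apply Lemma~\ref{lem:whitehead} $k$ times with the pair $(x,1-f)$, adding one tensor factor each time. This deforms $u\otimes1$ to a unitary $u'$ that fixes every $1-f_i$, and therefore fixes $1-a=\sum_i(1-f_i)f_1\cdots f_{i-1}$. One application with the pair $(y,f^{\otimes k})$ deforms $v\otimes1$ to a unitary $v'$ that fixes $a$. Thus
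\[
u'-1=a(u'-1)a,\qquad a(v'-1)=(v'-1)a=0,
\]
and so $u'$ and $v'$ commute.

It follows that $w=uvu^*v^*$ satisfies $w\otimes1\in U_0(A\otimes A^{\otimes k})$. By Theorem~\ref{thm:TW}, $w\otimes1$ is a limit of images of $w$ under isomorphisms $A\to A\otimes A^{\otimes k}$. Since $U_0$ is open in the unitary group, $w\in U_0(A)$.
\end{proof}

\subsection{Paths of isomorphisms}
The next statement is due to Dadarlat and Winter for $K_1$-injective $A$. Their argument \cite[1.4, 1.5, 2.1, 2.2]{DW}, which we follow, needs only Proposition~\ref{prop:abelian}.

\begin{proposition}\label{prop:path}
For every unital endomorphism $\theta$ of $A$ there is a continuous path $(u_t)_{t\geq0}$ in $U(A)$ with $u_0=1$ and $\Ad u_t\to\theta$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Identify $A$ with $A^{\otimes\infty}$. Let $A_m$ be the product of the first $m$ factors and let $\sigma$ be the shift. Choose unitaries $z_n\in\bigcup_mA_m$ with $\Ad z_n\to\theta$, and put $u_n=z_n\sigma^n(z_n^*)$ for $n\geq0$. Then $u_0=1$, and $\Ad u_n\to\theta$ because $\sigma^n(z_n)$ commutes with $A_n$. By Theorem~\ref{thm:TW}(c), $\sigma^n(z_n)$ is a limit of conjugates of $z_n$, so $u_n\in U_0(A)$ by Proposition~\ref{prop:abelian}.

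The unitaries $w_n=u_n^*u_{n+1}\in U_0(A)$ satisfy $\|[w_n,a]\|\to0$ for all $a\in A$. It suffices to find paths $\gamma_n$ from $1$ to $w_n$ with $\max_t\|[\gamma_n(t),a]\|\to0$ for all $a$, since we can then set $u_{n+t}=u_n\gamma_n(t)$. Fix $\varepsilon\in(0,1)$ and a finite set $\mathcal F\subset\bigcup_mA_m$ of contractions. By a diagonal argument, it is enough to join $1$ to $w_n$, for all large $n$, by a path of unitaries that commutes with $\mathcal F$ up to $4\varepsilon$.

By Theorem~\ref{thm:TW}(c), there are $m$ and a unitary $v\in A_m\otimes A_m$ such that $\mathcal F\subset A_m$ and $\|v^*(1\otimes a)v-a\otimes1\|<\varepsilon$ for $a\in\mathcal F$. For large $n$ we have $\|v^*(w_n\otimes1)v-w_n\otimes1\|<\varepsilon$. Given such an $n$, choose $M\geq m$ and a path $\gamma$ from $1$ to $w_n$ in $U(A_M)$. Identify $A_M\otimes A_M$ with $A_{2M}$, so that $a\otimes1$ becomes $a$. The path $v^*(\gamma(t)\otimes1)v$ commutes with $v^*(1\otimes a)v$, hence with $a\in\mathcal F$ up to $2\varepsilon$. It starts at $1$ and ends within $\varepsilon$ of $w_n$. Appending the short arc to $w_n$ gives the required path.
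\end{proof}

From now on let $D=A\otimes\K$, $G=\Aut(D)$ and $p=1\otimes e$, where $e\in\K$ is a projection of rank one. The remaining two results of this section, and the homotopy $H$ below, come from \cite[2.2, 2.5, 2.13]{DP}.

\begin{lemma}\label{lem:psi}
There is a continuous path of homomorphisms $\psi_t\colon D\to D\otimes D$, $t\in[0,1]$, such that $\psi_0(d)=d\otimes p$, $\psi_1(d)=p\otimes d$, $\psi_t(p)=p\otimes p$ for all $t$, and $\psi_t$ is an isomorphism for $0<t<1$.
\end{lemma}

\begin{proof}
It suffices to find such paths for $(A,1)$ and $(\K,e)$ and to tensor them. For $A$, fix an isomorphism $\varphi\colon A\to A\otimes A$. Apply Proposition~\ref{prop:path} to $a\mapsto\varphi^{-1}(a\otimes1)$ and to $a\mapsto\varphi^{-1}(1\otimes a)$, and join the two paths $\varphi\circ\Ad u_t$ at $\varphi$.

Let $\K$ act on $\mathcal H=L^2[0,1]$ so that the range of $e$ is spanned by a unit vector $\eta$ supported in $[0,\frac12]$. Identify $\mathcal H\otimes\mathcal H$ with $L^2[0,2]$ so that $V_0\xi=\xi\otimes\eta$ becomes extension by zero. For $0<t\leq\frac12$, let $V_t$ be the unitary that is the identity on $L^2[0,1-t]$ and rescales $L^2[1-t,1]$ onto $L^2[1-t,2]$. Then $V_t\eta=\eta\otimes\eta$, and $V_t$ is strongly continuous on $[0,\frac12]$. The flip $\Sigma$ of $\mathcal H\otimes\mathcal H$ is connected to $1$ through unitaries fixing the symmetric tensors. So we can continue from $V_{1/2}$ to $\Sigma V_{1/2}$, and then along $\Sigma V_t$ to $\Sigma V_0$. Conjugation by these isometries is the required path for $\K$.
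\end{proof}

Put $\psi=\psi_{1/2}$. The tensor product of automorphisms is the continuous group homomorphism
\[
\mu\colon G\times G\to G,\qquad\mu(\alpha,\beta)=\psi^{-1}(\alpha\otimes\beta)\psi.
\]

\begin{theorem}\label{thm:mu}
The map $\mu$ is homotopic to the composition map $(\alpha,\beta)\mapsto\alpha\beta$.
\end{theorem}

\begin{proof}
For $0<t<1$ let $H_t(\alpha)=\psi_t^{-1}(\alpha\otimes\id)\psi_t$. Since $(\alpha\otimes\id)\psi_0=\psi_0\alpha$, we have
\[
\|H_t(\alpha)(d)-\alpha(d)\|\leq\|\psi_t(d)-\psi_0(d)\|+\|\psi_0(\alpha(d))-\psi_t(\alpha(d))\|.
\]
The right side tends to zero if $t\to0$ and $\alpha$ converges in $G$. So $H_0(\alpha)=\alpha$ extends $H$ continuously, and $\mu(\,\cdot\,,\id)=H_{1/2}$ is homotopic to the identity of $G$. Using $t\to1$, the same holds for $\mu(\id,\,\cdot\,)$. Finally, $\mu(\alpha,\beta)=\mu(\alpha,\id)\mu(\id,\beta)$.
\end{proof}

\section{The delooping of $B\Aut(A\otimes\K)$}

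\subsection{$\Gamma$-spaces and their spectra}
We work with compactly generated spaces. We write $|F|$ for the fat realization of a simplicial space $F$, in which degenerate simplices are not collapsed, and $B\mathcal C$ for the fat realization of the nerve of a topological groupoid $\mathcal C$. With this model, and with no condition on the base point of $G$, the set $[X,BG]$ classifies principal $G$-bundles over a compact metrizable space $X$, and $G\simeq\Omega BG$ as $H$-spaces \cite{Do,tD}. All equivalences below are genuine homotopy equivalences. This matters because $X$ need not be a CW-complex.

A \emph{$\Gamma$-space} is a functor $F$ from finite sets and partially defined maps to spaces, such that $F(\emptyset)$ is contractible and the maps $F(S)\to\prod_{s\in S}F(\{s\})$ are homotopy equivalences. The spaces $F_n=F(\{1,\dots,n\})$ form a simplicial space. Its outer face maps delete the first or the last element, and its inner face maps merge two neighbors. The maps $F_1\times F_1\xleftarrow{\simeq}F_2\xrightarrow{d_1}F_1$ define a product on $F_1$.

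The \emph{path space} $P$ of $F$ is given by $P_n=F(\{1,\dots,n,\infty\})\cong F_{n+1}$, with the last face and the last degeneracy omitted. Its simplicial operators are induced by partial maps that send $\infty$ to $\infty$. Deleting $\infty$ defines a simplicial map $\pi\colon P\to F$.

We use the following general results of Segal.

\begin{theorem}\label{thm:segal}
\leavevmode
\begin{itemize}
\item[(a)] Fat realization takes levelwise homotopy equivalences to homotopy equivalences, and it preserves finite products up to homotopy equivalence \cite[Prop.~A.1]{S}.
\item[(b)] For a $\Gamma$-space $F$ there are path-connected spaces $Z_1=|F|,Z_2,\dots$ with $Z_k\simeq\Omega Z_{k+1}$. The space $|P|$ is contractible. The resulting map
\[
\iota\colon F_1=P_0\longrightarrow\hofib(|P|\to|F|)\simeq\Omega|F|,
\]
which sends a point to the corresponding edge of $|F|$, preserves products up to homotopy \cite[\S1]{S}.
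\item[(c)] Let $\pi\colon Q\to F$ be a map of simplicial spaces with $F_0$ contractible. Suppose that $(\pi,v_j)\colon Q_n\to F_n\times Q_0$ is a homotopy equivalence for all $n$ and all vertex maps $v_0,\dots,v_n\colon Q_n\to Q_0$. Then $Q_0\to\hofib(|Q|\to|F|)$ is a homotopy equivalence \cite[Prop.~1.6]{S}, \cite{P}.
\end{itemize}
\end{theorem}

The usual hypothesis in (c) is that every simplicial operator gives a homotopy cartesian square. Ours says this for the vertex maps, and the general case follows by pasting squares. That no CW hypothesis is needed is shown in \cite{P}.

By (a), naturally isomorphic functors induce homotopic maps of classifying spaces. Passing to one object in each isomorphism class and using (a) again, we obtain the following criterion.
\begin{itemize}
\item[$(*)$] Suppose that a continuous functor between topological groupoids with discrete object sets is bijective on isomorphism classes and is a homotopy equivalence on each automorphism group. Then it induces a homotopy equivalence of classifying spaces.
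\end{itemize}

\subsection{The $\Gamma$-space of tensor decompositions}
We apply the construction of \cite[\S2]{S} to the two algebras $\C$ and $D$. For a finite set $S$, an object of the groupoid $\GG(S)$ consists of algebras $D_T\in\{\C,D\}$ for $T\subset S$, with $D_\emptyset=\C$, and isomorphisms
\[
c_{T,T'}\colon D_T\otimes D_{T'}\to D_{T\cup T'}\qquad(T\cap T'=\emptyset).
\]
These are required to be associative, compatible with the flip, and canonical when $T$ or $T'$ is empty. A morphism is a family of isomorphisms $\alpha_T\colon D_T\to D'_T$ compatible with the maps $c_{T,T'}$. The set of objects is discrete, and morphisms carry the point-norm topology. A partial map $f$ acts by $(f_*D)_T=D_{f^{-1}(T)}$, and this is strictly functorial.

To give the $c_{T,T'}$ is the same as to give arbitrary isomorphisms $\bigotimes_{s\in T}D_{\{s\}}\to D_T$ for $|T|\geq2$. A morphism is freely determined by its components $\alpha_s$ at singletons. Since $D\otimes D\cong D\not\cong\C$, the isomorphism classes of $\GG(S)$ correspond to the subsets $U=\{s:D_{\{s\}}=D\}$ of $S$, and the automorphism groups are $G^U$. By $(*)$ and Theorem~\ref{thm:segal}(a),
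\[
F(S)=B\GG(S)
\]
is a $\Gamma$-space. The space $F_1$ is the disjoint union of $BG$ and a contractible component belonging to $\C$. Choosing $c_{\{1\},\{2\}}=\psi^{-1}$, we see that the product of $F_1$ restricts on $BG$ to the one induced by $\mu$.

The unit of $F_1$ lies outside $BG$, and $\pi_0(F_1)$ is not a group. In \cite{DP} this is avoided by admitting homomorphisms $\C\to D$, and with them non-invertible endomorphisms of $D$. The next theorem shows that the extra component can simply be left in place.

\begin{theorem}\label{thm:deloop}
The restriction of $\iota$ to $BG$ is a homotopy equivalence $BG\to\Omega|F|$.
\end{theorem}

\begin{proof}
Let $\mathcal Q_n\subset\GG(\{1,\dots,n,\infty\})$ be the full subgroupoid of objects with $D_{\{\infty\}}=D$. Such an object has $D_T=D$ whenever $\infty\in T$. So the spaces $Q_n=B\mathcal Q_n$ form a simplicial subspace of $P$, with $Q_0=BG$. The isomorphism classes of $\mathcal Q_n$ correspond to the subsets $U\subset\{1,\dots,n\}$, and the automorphism groups are $G^U\times G$.

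We first check that $\pi\colon Q\to F$ satisfies the hypothesis of Theorem~\ref{thm:segal}(c). The vertex map $v_j$ picks out $D_{\{j+1,\dots,n,\infty\}}$. The functor $(\pi,v_j)$ is bijective on isomorphism classes. Let $s_1<\dots<s_r$ be the elements of $U$ greater than $j$. Up to conjugation of the last coordinate by a fixed element of $G$, the functor acts on $G^U\times G$ by
\[
\bigl((\alpha_s),\beta\bigr)\longmapsto\Bigl((\alpha_s),\ \mu\bigl(\alpha_{s_1},\mu(\alpha_{s_2},\dots,\mu(\alpha_{s_r},\beta)\dots)\bigr)\Bigr).
\]
By Theorem~\ref{thm:mu}, this is homotopic to the homeomorphism with last coordinate $\alpha_{s_1}\cdots\alpha_{s_r}\beta$. So $(*)$ applies, and we obtain a homotopy equivalence
\begin{equation}\label{eq:fiber}
BG=Q_0\longrightarrow\hofib(|Q|\to|F|).
\end{equation}

Next we show that $|Q|$ is contractible. Define $R\colon P\to Q$ by tensoring with one more copy of $D$ at $\infty$. Explicitly, whenever $\infty\in T$, replace $D_T$ by $D_T\otimes D$ and $\alpha_T$ by $\alpha_T\otimes\id$. Let the structure isomorphisms act as the identity on the new factor. Then identify $D_T\otimes D$ with $D$, canonically if $D_T=\C$ and by $\psi^{-1}$ if $D_T=D$. A partial map $f$ with $f(\infty)=\infty$ satisfies $\infty\in f^{-1}(T)$ exactly when $\infty\in T$. Hence $R$ commutes with the simplicial operators.

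The restriction of $R$ to $\mathcal Q_n$ preserves each isomorphism class, and it acts on automorphism groups by $((\alpha_s),\beta)\mapsto((\alpha_s),\mu(\beta,\id))$. By Theorem~\ref{thm:mu}, $(*)$ and Theorem~\ref{thm:segal}(a), the composite
\[
|Q|\hookrightarrow|P|\xrightarrow{\ |R|\ }|Q|
\]
is a homotopy equivalence. Since $|P|$ is contractible, so is $|Q|$.

The inclusion $|Q|\hookrightarrow|P|$ is therefore a homotopy equivalence, and it induces a homotopy equivalence of homotopy fibers over $|F|$. The composite of the latter with \eqref{eq:fiber} is $\iota|_{BG}$.
\end{proof}

\begin{proof}[Proof of Theorem A, except for part (c)]
Put $E_n=Z_{n-1}$ for $n\geq2$ and $E_n=\Omega^{2-n}Z_1$ for $n\leq1$. This is an $\Omega$-spectrum with $E_1\simeq BG$ by Theorem~\ref{thm:deloop}. It is connective because $E_n$ is path-connected for all $n\geq1$. Set $E^n_A(X)=[X,E_n]$.

Passing to transition functions identifies $\Bun(D)$ with $[X,BG]$. If two fields have transition functions $\alpha_{ij}$ and $\beta_{ij}$, their tensor product has transition functions $\alpha_{ij}\otimes\beta_{ij}$. These become $\mu(\alpha_{ij},\beta_{ij})$ once the fiber $D\otimes D$ is identified with $D$ by $\psi$. So the tensor product of fields corresponds to the product on $BG\subset F_1$. By Theorems~\ref{thm:segal}(b) and~\ref{thm:deloop}, $\iota$ induces a natural bijection
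\[
\Bun(D)=[X,BG]\longrightarrow[X,\Omega Z_1]=E_A^1(X)
\]
that carries the tensor product to the loop product. The target is an abelian group, since $\Omega Z_1\simeq\Omega^2Z_2$. Finally, $E_0\simeq\Omega BG\simeq G$ as $H$-spaces, which gives $E_A^0(X)\cong[X,G]$.
\end{proof}

\begin{remark}
The spectrum agrees with that of \cite{DP}. Indeed, $\GG(S)$ maps to Segal's construction on the permutative category $\mathcal B_\otimes$ used there. On first spaces, the induced map of spectra is the equivalence $BG\to B\mathcal B_\otimes$ of \cite[Lemma~3.6]{DP}. As both spectra are connective, the map is an isomorphism on all homotopy groups. This comparison is not used in any of our proofs.
\end{remark}

\section{The group $E_A^0(X)$}\label{sec:zero}

Let $X$ be compact metrizable, and let $V$ be the set of Murray--von Neumann classes of projections in $C(X,D)$. Since $D$ is stable, these are also the homotopy classes. We give $V$ the product $[q][q']=[\psi^{-1}(q\otimes q')]$, formed pointwise on $X$. By Lemma~\ref{lem:psi}, $[p]$ is a unit for it.

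If $\alpha\in G$ satisfies $\alpha(p)=p$, then $(\alpha\otimes\id)\psi_1=\psi_1$, and so
\[
\|H_t(\alpha)(d)-d\|\leq2\|\psi_t(d)-\psi_1(d)\|.
\]
Thus, as in \cite[Lemma~2.2]{DP}, setting $H_1(\alpha)=\id$ turns $H$ into a contraction of the stabilizer of $p$. Changing the order or the bracketing of a product in $V$ amounts to applying an element of this stabilizer. Hence $V$ is a commutative semiring. Its Grothendieck ring is $K_0(C(X)\otimes A)$. As in \cite{DP}, $K_0(C(X)\otimes A)^\times_+$ denotes the set of units of this ring that are classes of full projections.

\begin{proposition}\label{prop:units}
The map $\Theta[\alpha]=[\alpha(p)]$ is an isomorphism from $[X,G]$ onto the group $V^\times$ of invertible elements of $V$.
\end{proposition}

\begin{proof}
We have $\mu(\alpha,\beta)(p)=\psi^{-1}(\alpha(p)\otimes\beta(p))$, so $\Theta$ is multiplicative by Theorem~\ref{thm:mu}. If $\Theta[\alpha]=[p]$, then $\alpha(p)=upu^*$ for a unitary $u$ connected to $1$ in the unitization of $C(X,D)$. Then $\alpha$ is homotopic to $\Ad(u^*)\alpha$, which takes values in the contractible stabilizer of $p$. Hence $\Theta$ is injective.

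Now let $[q][q']=[p]$. Write $C_q=qC(X,D)q$, and let $\otimes_X$ be the tensor product over $C(X)$. All isomorphisms in the rest of the proof are $C(X)$-linear. Equivalent projections have isomorphic corners, so $C_q\otimes_XC_{q'}\cong C_p$ and $C_q\otimes_XC_p\cong C_q$. Also $C_p=C(X)\otimes A$ is isomorphic to its infinite tensor power over $C(X)$, by Theorem~\ref{thm:TW}(b). Bracketing the infinite tensor product of unital algebras $C_q\otimes_XC_{q'}\otimes_XC_q\otimes_X\cdots$ in two ways gives
\[
C_p\cong(C_q\otimes_XC_{q'})^{\otimes_X\infty}\cong C_q\otimes_X(C_{q'}\otimes_XC_q)^{\otimes_X\infty}\cong C_q\otimes_XC_p\cong C_q.
\]

We pass from corners to automorphisms as in \cite{Ko}. The projection $q$ vanishes nowhere and $D$ is simple, so $q$ is full. By Brown's theorem \cite{B}, there is a multiplier $v$ of $C(X,D)\otimes\K$ with $v^*v=q\otimes1$ and $vv^*=1$. Consider the composite
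\[
C(X,D)=C_p\otimes\K\cong C_q\otimes\K\xrightarrow{\ \Ad v\ }C(X,D)\otimes\K\cong C(X,D).
\]
The last isomorphism is induced by one of the isomorphisms $\K\cong\K\otimes\K$ on the path in Lemma~\ref{lem:psi}, so it sends $q\otimes e$ to a projection homotopic to $q$. The composite is a $C(X)$-linear automorphism, that is, a continuous map $\alpha\colon X\to G$, and it satisfies $[\alpha(p)]=[q]$.
\end{proof}

It remains to express $V^\times$ in terms of $K$-theory. Here we quote the same kind of regularity results as \cite[Thm.~2.22]{DP}. If $A\neq\C$, then $A\cong A\otimes\ZZ$ \cite{W}. By \cite[Thm.~1]{J}, full projections $q_1,q_2$ over $C(X)\otimes A$ then have the following two properties.
\begin{itemize}
\item[(i)] If they have the same class in $K_0$, they are equivalent.
\item[(ii)] If every normalized quasitrace is strictly smaller on $q_2$ than on $q_1$, then $q_2$ is equivalent to a subprojection of $q_1$.
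\end{itemize}
Quasitraces on the nuclear algebra $C(X)\otimes A$ are traces \cite{H}. Moreover, $A$ has at most one tracial state $\tau$ \cite[1.7]{TW}. If $\tau$ exists, its uniqueness implies that it is multiplicative on $K_0(A)$, and that every tracial state of $C(X)\otimes A$ is an average of the traces $\tau\circ\mathrm{ev}_x$.

\begin{proof}[Proof of Theorem A(c)]
By (b) and Proposition~\ref{prop:units}, we must show that $V^\times\to K_0(C(X)\otimes A)^\times_+$ is bijective. It is injective by (i).

Let $q$ be a full projection whose $K_0$-class is invertible, and write the inverse as $[q_1]-[q_2]$ with $q_1$ and $q_2$ full. If $A$ has a tracial state $\tau$, then
\[
\tau(q_1(x))-\tau(q_2(x))=\tau(q(x))^{-1}>0\qquad(x\in X).
\]
By (ii), $q_1\sim q_2\oplus q'$ for a projection $q'$, which vanishes nowhere and is therefore full. If $A$ has no tracial state, then (ii) applies to $q_1$ and $q_2\oplus p$ and gives the same conclusion. In both cases $[q][q']=[p]$ in $K_0$, and hence in $V$ by (i). So $[q]\in V^\times$.
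\end{proof}

\end{document}
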